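\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Don}{\Delta_{\rm on}}
\newcommand{\Doff}{\Delta_{\rm off}}
\DeclareMathOperator{\asinh}{arcsinh}

\begin{document}
\title{Status Updating with Arbitrary Energy Arrivals:\\ The Sharp Tradeoff Between Battery Size and Foresight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy harvesting sensor with a finite battery sends status updates so as to keep the Age of Information (AoI) small. Optimal policies are known for Poisson energy arrivals. We treat arbitrary arrivals, and determine how much extra storage it takes to replace knowledge of the future.

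We first show that, on every arrival sequence with bounded gaps, a threshold policy with battery $kb$ does as well as a clairvoyant sensor with battery $b$ whose inter-update delays are randomly rounded to a grid with $k$ interior points. For stationary ergodic arrivals, we then study the excess of the average AoI over the infinite-battery bound. If the gaps are bounded and the clairvoyant sensor has excess $\Delta$, an online sensor with battery $B\ge b$ achieves excess $O(\Delta^{k/(k+1)})$, where $k=\lfloor B/b\rfloor$. This exponent is the best possible for every $B$ and $b$. Coming within a factor $1+\epsilon$ of $\Delta$ takes, in the worst case, a battery that is $\Theta(\epsilon^{-1/2}\log(1/\Delta))$ times larger. The converses hold for all online policies, even when the arrival statistics are known. Finally, we find the optimal order of the excess for two standard classes of bursty sources. It is $B^{-2(1-H)/H}$ for sources with Hurst exponent $H$, and $B^{-\min\{2,\alpha-1\}}$ for renewal sources with tail index $\alpha>2$.
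\end{abstract}

\section{Introduction}
The Age of Information (AoI) at a destination is the time since its newest status update was generated~\cite{Kaul,Survey}. For a given number of updates, the average AoI is smallest when they are evenly spaced. A sensor powered by energy harvesting (EH) receives its energy unevenly, and has to use its battery to turn this supply into a regular stream of updates. Two things stand in its way: the battery is finite, and future arrivals are unknown.

The study of this problem began with \cite{Yates} and \cite{BCU}. Wu, Yang and Wu~\cite{Wu} analyzed the continuous-time online problem under Poisson arrivals. They solved it for unit and infinite batteries, and gave a two-rate policy whose AoI is within $O((\log B/B)^2)$ of the infinite-battery value when the battery size is $B$. The same rate had appeared for other objectives in \cite{SK,YWW}. Arafa, Yang, Ulukus and Poor~\cite{Arafa} and Bacinoglu, Sun, Uysal and Mutlu~\cite{BSUM} then proved that monotone threshold policies are optimal for every $B$, and erasures were treated in \cite{Feng,ArafaErasure}. These online AoI results rest on the Poisson assumption, while natural sources have cycles, bursts and long memory. The simulations in \cite{Wu} show that burstiness changes the AoI substantially, and that paper leaves the theory for general EH processes open.

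Two other lines of work are close to ours. The first concerns the smoothest path in a tube around a random process, known as the taut string. For the Wiener process, Lifshits and Setterqvist~\cite{LS} showed that the offline cost and the cost of a causal pursuit both scale as the inverse square of the tube width. Lifshits and Podchishchailov~\cite{LP} analyzed the offline string through the costs $(x-\tau)_+$, which we also use. Offline costs for fractional Brownian motion, with a quadratic penalty in place of the tube, are computed in \cite{KL}.

The second line is worst-case analysis. It has been applied to EH systems with other objectives \cite{Vaze,GG,Lin}, and to network scheduling against a finite-lookahead benchmark~\cite{Neely}. The closest work is that of Mansour and Patt-Shamir~\cite{MP} on jitter regulators, whose constraints are those of our battery. They give the online regulator a larger buffer than the offline one, let its release interval depend on the occupancy, and bound the spread between its longest and shortest intervals. We adopt their form of comparison. The AoI, however, depends on the whole distribution of the intervals.

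In this paper, we measure an online sensor with battery $B$ against a clairvoyant sensor with battery $b\le B$, without assuming any independence or Markov structure. We divide the battery into layers, each with its own age threshold, and show that a single layer matches the clairvoyant sensor for a single cost $(x-\tau)_+$, whatever the other layers do. Online control thereby reduces to scalar quantization (Theorem~\ref{thm:round}). A suitable quantizer gives a bound for every stationary ergodic source (Theorem~\ref{thm:upper}), and two constructions based on martingales show that no online policy does essentially better (Theorem~\ref{thm:lower}). Together they give our main result, the sharp tradeoff in Theorem~\ref{thm:main}. The same policy, with layers of unequal widths, is order-optimal for sources with long memory or heavy tails (Theorem~\ref{thm:laws}).

\section{System Model and Problem Formulation}
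Energy units arrive at times $t_1\le t_2\le\cdots$, where $t_1\ge t_0:=0$ and $t_n\to\infty$. We call $G_n=t_n-t_{n-1}$ the $n$-th \emph{gap}. Zero gaps represent batches. An update uses one unit and is delivered instantly. The battery holds $B\ge1$ units, and both the battery level and the AoI start at zero.

The sensor may update at the instant of an arrival, before the capacity limit is enforced. In \cite{Wu,Arafa,BSUM}, a unit that finds the battery full is lost at once. The difference amounts to at most one unit of capacity: their policies are allowed here with the same $B$, and ours run in their model with capacity $B+1$.

Spending a unit that is about to be lost leaves the battery level unchanged and cannot increase the AoI. We may therefore assume that no unit is lost. A \emph{schedule feasible for battery $B$} is then a nondecreasing sequence of update epochs $S=(S_n)$ with $S_0=0$ and
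\begin{equation}\label{eq:feas}
t_n\le S_n\le t_{n+B},\qquad n\ge 0.
\end{equation}
Its inter-update delays are $X_n=S_n-S_{n-1}$. If $R(T)$ denotes the integral of the AoI over $[0,T]$, then $R(S_N)=\frac12\sum_{n\le N}X_n^2$.

An \emph{offline} (clairvoyant) policy chooses $S$ knowing all the arrivals. Under an \emph{online} policy, each $S_n$ is a stopping time for the arrival history and an independent source of randomness. An online policy may depend on the law of the arrivals.

By a \emph{source} we mean a stationary ergodic sequence $(G_n)$ with $\Eb G_1=1$, which fixes the unit of time. For a source, \eqref{eq:feas} gives $S_n/n\to1$ almost surely. Since $R$ is monotone,
\begin{equation}\label{eq:V}
\limsup_{T\to\infty}\frac{R(T)}{T}=\frac{1+V(S)}2,\qquad V(S):=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N(X_n-1)^2 .
\end{equation}
Thus $V(S)$ is the relative \emph{excess age} over the bound $1/2$, which is the infinite-battery optimum found in \cite{Wu}. We study
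\[
\Don(B)=\inf_{\text{online}}\Eb V(S),\qquad \Doff(B)=\inf_{\text{offline}}\Eb V(S),
\]
both subject to \eqref{eq:feas}. They are nonincreasing in $B$, and $\Doff(B)\le\Don(B)\le{\rm Var}(G_1)$, since $S_n=t_n$ is an online policy. We write $x_+=\max\{x,0\}$.

\section{Status Updating with Arbitrary Energy Arrivals}
We begin with a policy and its guarantee on individual arrival sequences. We then tune it for stationary sources, and show that the resulting bound is sharp.

\subsection{Status Update on a Single Sample Path}
\begin{Definition}[Layered Threshold Policy]
Fix thresholds $\tau_1>\dots>\tau_k>0$ and positive integer widths $b_1,\dots,b_k$. Let $B_0=0$ and $B_j=b_1+\dots+b_j$, with $B_k\le B$. While the battery level lies in $(B_{j-1},B_j]$, the sensor updates as soon as the AoI is at least $\tau_j$. If the level exceeds $B_k$, it updates at once.
\end{Definition}

This is a monotone threshold policy in the sense of \cite{Arafa,BSUM}. After $n-1$ updates, the level exceeds $B_j$ exactly when unit $n+B_j$ has arrived. Hence, with $\tau_{k+1}=0$,
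\begin{equation}\label{eq:rec}
S_n=\min_{0\le j\le k}\max\{S_{n-1}+\tau_{j+1},\ t_{n+B_j}\}.
\end{equation}
By induction $t_n\le S_n\le t_{n+B_k}$, so the policy is feasible. The term $j=0$ and the bound $S_{n-1}\ge t_{n-1}$ give
\begin{equation}\label{eq:XG}
X_n\le\max\{\tau_1,G_n\}.
\end{equation}
The key property is that the layers do not interfere with one another.

\begin{Lemma}\label{lem:layer}
Fix any arrival sequence and any layer $j$. For every schedule $S^*$ feasible for battery $b_j$, with delays $X_n^*$, and for every $N$,
\[
\sum_{n=1}^N(X_n-\tau_j)_+\le\sum_{n=1}^{N+B_{j-1}}(X^*_n-\tau_j)_++B_{j-1}\tau_j .
\]
\end{Lemma}

The lemma applies beyond the linear AoI. If staleness is charged at a nonnegative rate that is nondecreasing in the age, then a delay $x$ costs $f(x)$, where $f$ is convex and nondecreasing. The AoI itself has $f(x)=x^2/2$.

\begin{Theorem}\label{thm:round}
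Let all widths equal $b$, let $B=kb$, and let $M>\tau_1$. Let $f$ be convex and nondecreasing, and let $\hat f$ be its linear interpolant at $0,\tau_k,\dots,\tau_1,M$, continued linearly beyond $M$. For every arrival sequence with gaps at most $M$, every schedule $S^*$ feasible for battery $b$, and every $N$,
\[
\sum_{n=1}^Nf(X_n)\le\sum_{n=1}^{N+B}\hat f(X_n^*)+C,
\]
where $C$ does not depend on $N$, $S^*$ or the arrivals.
\end{Theorem}

For $x\le M$, $\hat f(x)$ is the expected cost when $x$ is rounded at random, without bias, to a neighboring grid point. This operation is known as dual quantization~\cite{PW}. For $x>M$ we have $\hat f(x)\le f(x)$. So with $k$ times the storage, not knowing the future costs no more than this rounding, simultaneously for all $f$. Geometric thresholds, a standard choice in competitive analysis, give a policy that does not even need the harvesting rate.

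\begin{Corollary}\label{cor:comp}
Suppose that all gaps lie in $[\mu,M]$, where $0<\mu<M$. Use $k$ layers of width $b$ with $\tau_j=M(\mu/M)^{j/(k+1)}$. For every schedule feasible for battery $b$, with cumulative age $R^*$, and for every $T$,
\[
R(T)\le\cosh^2\!\Big(\frac{\ln(M/\mu)}{2(k+1)}\Big)R^*(T)+C(k,b,\mu,M).
\]
\end{Corollary}

For example, if the gaps vary by a factor of $100$, the ratio is below $1.37$ for $k=3$ and below $1.06$ for $k=9$. The three statements are proved in Appendix~\ref{app:round}.

\subsection{Status Update with a Stationary Source}
When the battery is large, any reasonable policy has an AoI near $1/2$, and a bound on the ratio of total ages says little. What matters then is the excess age. To control it, we space the thresholds evenly near $1$ and geometrically farther away.

\begin{Theorem}\label{thm:upper}
Consider any source and any integers $k,b\ge1$. Let $M>1$ and $0<\Delta\le1$, and suppose that $\Doff(b)\le\Delta$. Then
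\begin{equation}\label{eq:upper}
\Don(kb)\le\Delta\cosh\Big(\frac{\ln(6M/\Delta)}{k+1}\Big)+\Eb\big[G_1(G_1-M)_+\big].
\end{equation}
The bound is achieved by a layered threshold policy that depends only on $k$, $b$, $M$ and $\Delta$.
\end{Theorem}

The proof is in Appendix~\ref{app:upper}. The last term accounts for very long gaps, and vanishes if $G_1\le M$. One consequence is that foresight does not improve the polynomial rate at which the excess age decays.

\begin{Corollary}\label{cor:power}
Consider any source with $\Eb G_1^{2+s}<\infty$ for some $s>0$. If $\Doff(B)=O(B^{-\gamma})$ for some $\gamma>0$, then $\Don(B)=O((\log B/B)^{\gamma})$.
\end{Corollary}

To see this, take $k=\lceil\ln B\rceil$, $b=\lfloor B/k\rfloor$, $M=B^{\gamma/s}$, and $\Delta$ a constant multiple of $b^{-\gamma}$. The argument of $\cosh$ in \eqref{eq:upper} is then bounded, and the last term is $O(B^{-\gamma})$. The rate obtained in \cite{Wu} for Poisson arrivals corresponds to $\gamma=2$.

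\subsection{Converse and the Sharp Tradeoff}
A layered policy looks only at the battery level and the AoI. The next theorem shows that, in the worst case, little is gained by using the full history and the exact law of the source.

\begin{Theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold for all integers $B\ge b\ge1$.

(a) For every integer $K>B/b$ and every $0<\Delta\le e^{-3K}$, there is a source with
\[
\Doff(b)\le\Delta\quad\text{and}\quad\Don(B)\ge c\Big(1-\frac{B}{Kb}\Big)^2\Delta^{1-1/K}.
\]

(b) Let $0<\Delta\le e^{-10}$ and $\eta=\ln(1/\Delta)/(\lfloor B/b\rfloor+1)$. There is a source with
\[
\Don(B)\ge\big(1+c\min\{1,\eta^2\}\big)\max\{\Doff(b),\Delta\}.
\]
In both cases the gaps lie in $[1/2,3/2]$ and are functions of a finite irreducible Markov chain.
\end{Theorem}

The proof is in Appendix~\ref{app:lower}. In (a), the source performs a random walk in which each step brings $b$ units of surplus or of deficit. The steps come faster as the walk moves away from the center. A clairvoyant sensor makes room only before those steps that continue outward. An online sensor must either prepare for all of them, although most never happen, or risk running against the limits of its battery.

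\begin{Theorem}[Battery Size versus Foresight]\label{thm:main}
Consider the class of all sources with $G_1\le2$.

(i) Let $B\ge b\ge 1$ and $k=\lfloor B/b\rfloor$. As $\Delta\to0$,
\[
\sup\{\Don(B):\Doff(b)\le\Delta\}=\Theta\big(\Delta^{k/(k+1)}\big),
\]
with constants that depend only on $B/b$.

(ii) Let $b\ge1$, $0<\epsilon\le1$ and $0<\Delta\le e^{-10}$. The least integer $k\ge1$ such that every source in the class satisfies
\[
\Don(kb)\le(1+\epsilon)\max\{\Doff(b),\Delta\}
\]
is $\Theta\big(\epsilon^{-1/2}\ln(1/\Delta)\big)$, with absolute constants.
\end{Theorem}

\begin{Proof}
For (i), use Theorem~\ref{thm:upper} with $M=2$ and $\cosh x\le e^x$, and Theorem~\ref{thm:lower}(a) with $K=k+1$.

For (ii), note that $\Doff(b)\le{\rm Var}(G_1)\le1$. Apply Theorem~\ref{thm:upper} with $\max\{\Doff(b),\Delta\}$ in place of $\Delta$. Since $\cosh x\le1+x^2$ on $[0,1]$, it suffices that $k+1\ge\epsilon^{-1/2}\ln(12/\Delta)$. Conversely, suppose that $k$ has the stated property, and let $\eta=\ln(1/\Delta)/(k+1)$. If $\eta\ge6$, then Theorem~\ref{thm:lower}(a) with $K=2(k+1)$ gives $ce^{\eta/2}/4\le2$. So $\eta$ is bounded by an absolute constant, and Theorem~\ref{thm:lower}(b) gives $\eta^2=O(\epsilon)$.
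\end{Proof}

With equal batteries, the online excess age can thus be as large as the square root of the offline one, and no larger in order. Doubling the online battery raises the exponent to $2/3$, and tripling it gives $3/4$. A fraction of a further $b$ units does not change the exponent.

\section{Two Special Cases: Long Memory and Heavy Tails}
The sources in Theorem~\ref{thm:lower} are hard because many time scales contribute equally to the excess age. In common models of bursty arrivals, one or two scales dominate. Giving wider layers to those scales removes the logarithm in Corollary~\ref{cor:power}.

\begin{Theorem}\label{thm:laws}
(a) Let $0<H<1$ and $q>2/H$. Suppose that a source satisfies $\Eb|t_n-n|^q=O(n^{qH})$ and ${\rm Var}(t_n)=\Omega(n^{2H})$. Then, as $B\to\infty$, both $\Don(B)$ and $\Doff(B)$ are
\[
\Theta\big(B^{-2(1-H)/H}\big).
\]

(b) Suppose that the gaps are i.i.d.\ with mean one and $\Pb[G_1>x]=\Theta(x^{-\alpha})$ as $x\to\infty$, where $\alpha>2$. Then both $\Don(B)$ and $\Doff(B)$ are
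\[
\Theta\big(B^{-\min\{2,\alpha-1\}}\big).
\]
In both cases a layered threshold policy attains the optimal order.
\end{Theorem}

The proof is in Appendix~\ref{app:laws}. For $H=1/2$, which includes Poisson arrivals, we obtain the inverse-square order familiar from the Brownian problem~\cite{LS}. The theorem shows that this order fails under long memory, and also when the tail index drops below three.

As an example, let $G_n=2\Phi(\xi_n)$, where $\Phi$ is the standard normal distribution function and $(\xi_n)$ is unit-variance fractional Gaussian noise with $H>1/2$. The covariance matrix of $\xi_1,\dots,\xi_n$ has norm $O(n^{2H-1})$. So $t_n$ is an $O(n^H)$-Lipschitz function of a standard Gaussian vector, and Gaussian concentration gives the moment condition. The covariance of $t_n$ with $\xi_1+\dots+\xi_n$ is $2\Eb[\Phi'(\xi_1)]n^{2H}$, so the Cauchy--Schwarz inequality gives the variance condition. With $H=0.8$, an excess age of $\Delta$ needs a battery of order $\Delta^{-2}$, whereas a Poisson source needs only $\Delta^{-1/2}$.

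\section{Conclusions}
We determined how battery size trades against knowledge of the future in status updating with general energy arrivals. Monotone threshold policies, which are exactly optimal for Poisson arrivals, also attain the optimal worst-case tradeoff over stationary sources with bounded gaps. They are order-optimal as well for sources with long memory or heavy tails.

Our bounds match in their exponents and orders, but not in their constants. The worst-case sources depend on $B$, $b$ and $\Delta$, and a particular source can be much easier, as Theorem~\ref{thm:laws} shows. We have not treated noisy channels, or networks with several batteries.

\appendix
\subsection{Proofs of Lemma~\ref{lem:layer}, Theorem~\ref{thm:round} and Corollary~\ref{cor:comp}}\label{app:round}
\subsubsection{Lemma~\ref{lem:layer}}
Write $\tau=\tau_j$, $a=B_{j-1}$ and $b=b_j$. Call an index $n\ge1$ \emph{long} if $X_n>\tau$, and \emph{short} if $X_n<\tau$. By \eqref{eq:rec}, $S_n\le\max\{S_{n-1}+\tau,t_{n+a}\}$. If $n$ is short, the minimum in \eqref{eq:rec} is attained at some $i$ with $\tau_{i+1}<\tau$, that is, with $i\ge j$. Therefore
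\begin{equation}\label{eq:walls}
n\text{ long}\ \Rightarrow\ S_n\le t_{n+a},\qquad n\text{ short}\ \Rightarrow\ S_n\ge t_{n+a+b}.
\end{equation}
Since $t_{n+a}\le S^*_{n+a}\le t_{n+a+b}$, we have $S_n\le S^*_{n+a}$ at long indices and $S_n\ge S^*_{n+a}$ at short ones.

Deleting the short indices splits $\{1,\dots,N\}$ into runs. Consider a run that contains a long index. Let $m$ be its last long index, and let $i$ be the index just before the run. The run contributes exactly $S_m-S_i-(m-i)\tau$ to $\sum_n(X_n-\tau)_+$. If $i>0$, then $i$ is short, so the contribution is at most
\[
S^*_{m+a}-S^*_{i+a}-(m-i)\tau\le\sum_{n=i+a+1}^{m+a}(X_n^*-\tau)_+.
\]
If $i=0$, it is at most $S^*_{m+a}-m\tau\le a\tau+\sum_{n=1}^{m+a}(X^*_n-\tau)_+$. The summation ranges of different runs are disjoint, and adding the bounds proves the lemma.

\subsubsection{Theorem~\ref{thm:round}}
Let $\varphi(x)=a_0+sx+\sum_{j=1}^ka_j(x-\tau_j)_+$, where $s,a_1,\dots,a_k\ge0$. Lemma~\ref{lem:layer} and the inequality $S_N\le t_{N+B}\le S^*_{N+B}$ give, for every arrival sequence,
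\begin{equation}\label{eq:phi}
\sum_{n=1}^N\varphi(X_n)\le\sum_{n=1}^{N+B}\varphi(X_n^*)+B|a_0|+\sum_{j=1}^ka_jB_{j-1}\tau_j .
\end{equation}
The function $\hat f$ has this form. By \eqref{eq:XG} we have $X_n\le M$, so $f(X_n)\le\hat f(X_n)$ by convexity.

\subsubsection{Corollary~\ref{cor:comp}}
Let $B=kb$. If $X_n<\tau_k$, then $S_n\ge t_{n+B}$ by \eqref{eq:walls}, and so $X_n\ge G_{n+B}\ge\mu$. With \eqref{eq:XG}, this shows that every $X_n$ lies in $[\mu,M]$. Let $\varphi$ interpolate $x^2$ at $\mu,\tau_k,\dots,\tau_1,M$, and continue it linearly on both sides. Then $X_n^2\le\varphi(X_n)$. The piece of $\varphi$ through consecutive nodes $p,q$ is
\[
(p+q)x-pq\le\frac{(p+q)^2}{4pq}\,x^2=\rho x^2,
\]
where $\rho$ is the ratio in the corollary. So \eqref{eq:phi} gives $R(S_N)\le\rho R^*(S^*_{N+B})+C$. If $S_{N-1}\le T<S_N$, then $S^*_{N+B}\le t_{N+B+b}\le T+(B+b+1)M$. The AoI under $S^*$ never exceeds $(b+1)M$, so $R^*(S^*_{N+B})$ exceeds $R^*(T)$ by at most a constant.

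\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Let $\delta=\sqrt\Delta$ and $B=kb$, and define
\[
\theta_0=\asinh\frac{M-1}{\delta},\qquad h=\frac{\theta_0+\asinh(1/\delta)}{k+1},\qquad\tau_j=1+\delta\sinh(\theta_0-jh).
\]
Then $\tau_0=M$ and $\tau_{k+1}=0$. Since $\asinh y\le\ln(1+2y)$ for $y\ge0$, and $\delta\le1$, we have $(k+1)h\le\ln(6M/\Delta)$. We use the thresholds $\tau_1,\dots,\tau_k$ with all widths equal to $b$.

Let $\varphi$ interpolate $x^2$ at $\tau_{k+1},\dots,\tau_0$, continued linearly beyond $M$. The two nodes of any linear piece have the form $1+p$ and $1+q$, with $p=\delta\sinh(\theta-h/2)$ and $q=\delta\sinh(\theta+h/2)$. On that piece, $\varphi(x)-x^2=(y-p)(q-y)$, where $y=x-1$. From $p+q=2\delta\sinh\theta\cosh(h/2)$ and $pq=\delta^2(\sinh^2\theta-\sinh^2(h/2))$, we get the identity
\[
\sinh^2(h/2)\,(y^2+\delta^2)-(y-p)(q-y)=\big(y\cosh(h/2)-\delta\sinh\theta\big)^2 .
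\]
Hence, for all $x\ge0$,
\[
\varphi(x)\le x^2+\sinh^2(h/2)\big((x-1)^2+\Delta\big).
\]
In the other direction, $x^2\le\varphi(x)$ on $[0,M]$, and $x^2-\varphi(x)=(x-\tau_1)(x-M)$ for $x>M$. By \eqref{eq:XG}, it follows that $X_n^2\le\varphi(X_n)+G_n(G_n-M)_+$.

Insert both bounds in \eqref{eq:phi}, divide by $N$, and let $N\to\infty$. The delays of both schedules have long-run mean one. By the ergodic theorem, almost surely,
\[
V(S)\le V(S^*)+\sinh^2(h/2)\big(V(S^*)+\Delta\big)+\Eb[G_1(G_1-M)_+]
\]
for every $S^*$ feasible for battery $b$. Take expectations, and then the infimum over offline policies. The theorem follows because $1+2\sinh^2(h/2)=\cosh h$.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\subsubsection{A random walk of phases}
Given an integer $K\ge2$ and $h,\delta>0$, put
\[
\theta_j=(j-K/2)h,\qquad p_j=\delta\sinh\theta_j,\qquad 0\le j\le K.
\]
Let $\gamma_j=1/(p_j-p_{j-1})$ for $1\le j\le K$, let $\gamma_0=\gamma_{K+1}=0$, and let $\pi_j=\gamma_j+\gamma_{j+1}$. Since $p_j-p_{j-1}=2\delta\cosh(\theta_j-h/2)\sinh(h/2)$,
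\begin{equation}\label{eq:pi}
\pi_j\le\frac{\coth(h/2)\cosh\theta_j}{\delta\,d_j},\qquad d_j:=\frac{\cosh2\theta_j+\cosh h}{2}\ge\cosh^2\theta_j .
\end{equation}
The bound on $\pi_j$ is an equality for $0<j<K$.

Let $(J_m)$ be the Markov chain on the \emph{levels} $0,\dots,K$ that moves from $j$ to $j+1$ with probability $\gamma_{j+1}/\pi_j$, and to $j-1$ otherwise. It is reversible, with invariant measure $(\pi_j)$. The arrivals are grouped into phases. Phase $m$ consists of $T_{J_m}$ arrivals and ends with arrival $n_m$, and its gaps are determined by $(J_{m-1},J_m)$. The integers $T_j$ and the gaps will be chosen below.

The previous level, the current level and the position within the phase form a finite irreducible Markov chain indexed by the arrivals. We start it in equilibrium, so that $(G_n)$ is stationary and ergodic. Define
\[
Z=\sum_j\pi_jT_j,\qquad Q=\sum_j\pi_jT_jp_j^2 .
\]
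Per arrival, phases at level $j$ have long-run frequency $\pi_j/Z$. Each of the transitions $j-1\to j$ and $j\to j-1$ has frequency $\gamma_j/Z$.

Let $\mathcal F_m$ be generated by this chain up to arrival $n_m$ and by the sensor's private randomness. Under any online policy, the stopping time $S_{n_m-B}$ is at most $t_{n_m}$, and is therefore $\mathcal F_m$-measurable. We ignore finitely many initial indices throughout, since they do not affect $V(S)$.

\begin{Lemma}\label{lem:mart}
Let $(\zeta_m)$ be uniformly bounded and adapted to $(\mathcal F_m)$. Suppose that $\zeta_m\ge z_1$ whenever $J_m=K$, and $\zeta_m\le z_0$ whenever $J_m=0$. Then, almost surely,
\[
\liminf_{N\to\infty}\frac1N\sum_{m:\,n_m\le N}p_{J_m}(\zeta_m-\zeta_{m-1})\ge\frac{z_1-z_0}{Z}.
\]
\end{Lemma}
\begin{Proof}
Up to a bounded term, the sum equals $\sum_m\zeta_m(p_{J_m}-p_{J_{m+1}})$. Given $\mathcal F_m$, the mean of $p_{J_m}-p_{J_{m+1}}$ is $1/\pi_K$ if $J_m=K$, is $-1/\pi_0$ if $J_m=0$, and is zero otherwise. By the strong law for bounded martingale differences, each term may be replaced by its conditional mean. The levels $K$ and $0$ have frequencies $\pi_K/Z$ and $\pi_0/Z$, which gives the claim.
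\end{Proof}

\subsubsection{Part (a)}
Here $K\ge2$. Choose
\[
\delta=1,\qquad h=\frac1K\ln\frac1{8K\Delta},\qquad\Lambda=b\sqrt{5K/\Delta},\qquad T_j=\lceil\Lambda/\cosh\theta_j\rceil .
\]
The assumption $\Delta\le e^{-3K}$ gives $h\ge1$. Since $\cosh\theta_j\le e^{Kh/2}=(8K\Delta)^{-1/2}$, we have $T_j\ge\Lambda/\cosh\theta_j\ge6Kb$.

By \eqref{eq:pi}, $\pi_jT_j\le5\Lambda/d_j$. Also $d_j\ge\frac14\max\{e^{2|\theta_j|},e^h\}$, and summing geometric series gives $\sum_j1/d_j\le10e^{-h}$. Some level $0<j<K$ has $|\theta_j|\le h/2$, and for that level $\pi_jT_j\ge\Lambda/d_j\ge\Lambda e^{-h}$. Therefore
\begin{equation}\label{eq:QZ}
Q\le5(K+1)\Lambda\le8K\Lambda,\qquad\Lambda e^{-h}\le Z\le50\Lambda e^{-h}.
\end{equation}

In phase $m$, let the first $2b$ gaps equal $1+(J_m-J_{m-1})/2$, and let the remaining gaps equal $1$. Put $w_n=t_n-n+w_0$. We choose $w_0$, as a function of the initial state, so that $w_n=J_mb$ for $n_{m-1}+2b\le n\le n_m$. Since $w_n$ is bounded, the mean gap is one. For a schedule with battery $B$, put $y_n=S_{n-B}-(n-B)+w_0$. Then $X_{n-B}-1=y_n-y_{n-1}$, and \eqref{eq:feas} becomes
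\begin{equation}\label{eq:tube}
w_{n-B}\le y_n\le w_n+B .
\end{equation}

\emph{Online cost.} The last $B$ gaps of every phase equal $1$, so $J_mb\le y_{n_m}\le J_mb+B$. Lemma~\ref{lem:mart} thus applies to $\zeta_m=y_{n_m}$, with $z_1=Kb$ and $z_0=B$. For $n$ in phase $m$ and any $\lambda>0$,
\[
(X_{n-B}-1)^2\ge2\lambda p_{J_m}(y_n-y_{n-1})-\lambda^2p_{J_m}^2 .
\]
Averaging over $n$ gives $V(S)\ge(2\lambda(Kb-B)-\lambda^2Q)/Z$ almost surely. Take $\lambda=(Kb-B)/Q$. By \eqref{eq:QZ} and $(8K)^{1/K}\le4$,
\[
\Don(B)\ge\frac{(Kb-B)^2}{QZ}\ge\Big(1-\frac B{Kb}\Big)^2\frac{e^h\Delta}{2000}\ge\Big(1-\frac B{Kb}\Big)^2\frac{\Delta^{1-1/K}}{8000}.
\]

\emph{Offline cost.} We construct $y$ satisfying \eqref{eq:tube} with $b$ in place of $B$. Let $e_m=\max\{J_{m-1},J_m\}$. For $n_{m-1}\le n\le n_{m-1}+3b$, both $w_{n-b}$ and $w_n$ lie in $[(e_m-1)b,e_mb]$, so we may set $y_n=e_mb$. In the rest of the phase, the constraint is $J_mb\le y_n\le(J_m+1)b$, and we move $y_n$ linearly from $e_mb$ to $e_{m+1}b$. The slope is at most $1/3$ in absolute value, so the delays are positive.

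A phase at level $j$ costs nothing unless the walk enters $j$ from one side and leaves on the other. In that case it adds $b^2/(T_j-3b)\le2b^2/T_j$ to $\sum_n(X_n-1)^2$. For $0<j<K$, such phases have frequency
\[
\frac{2\gamma_j\gamma_{j+1}}{\pi_jZ}=\frac{2}{(p_{j+1}-p_{j-1})Z}=\frac1{Z\cosh\theta_j\sinh h}.
\]
By \eqref{eq:QZ} and $h\ge1$, we conclude that
\[
\Doff(b)\le\frac{2Kb^2}{Z\Lambda\sinh h}\le\frac{2Kb^2e^h}{\Lambda^2\sinh h}\le\frac{5Kb^2}{\Lambda^2}=\Delta .
\]

\subsubsection{Part (b)}
Let $\kappa=\frac12\ln(1/\Delta)\ge5$, and choose
\[
K=\max\{12(\lfloor B/b\rfloor+1),\lceil\kappa\rceil\},\qquad h=\kappa/K,\qquad\delta=12\sqrt\Delta,\qquad T_j=\lceil b\pi_j\rceil .
\]
Then $Kb\ge12B$, $\min\{\eta/24,5/6\}\le h\le1$, and $|p_j|\le6\Delta^{1/4}\le1/2$. In particular $\pi_j\ge1$, so $b\le b\pi_j\le T_j\le2b\pi_j$. Let every gap in a phase at level $j$ equal $1+p_j$. The symmetry $j\mapsto K-j$ shows that the mean gap is one.

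For a schedule with battery $B$, put $D_n=t_n-S_{n-B}$. The constraint \eqref{eq:feas} is $0\le D_n\le t_n-t_{n-B}$. For $n$ in phase $m$,
\begin{equation}\label{eq:expand}
(X_{n-B}-1)^2=p_{J_m}^2-2p_{J_m}(D_n-D_{n-1})+(D_n-D_{n-1})^2 .
\end{equation}
For an online policy, drop the last term and apply Lemma~\ref{lem:mart} to $\zeta_m=-D_{n_m}\in[-3B/2,0]$. This gives
\begin{equation}\label{eq:onb}
\Don(B)\ge(Q-3B)/Z\ge(Q-Kb/4)/Z .
\end{equation}

For the offline sensor with battery $b$, set $D_{n_m}=b/2$ if $J_{m+1}<J_m$, and $D_{n_m}=0$ otherwise. Interpolate linearly within each phase. This is feasible, because the gaps are at least $1/2$ and $|D_n-D_{n-1}|\le1/2$. Summing by parts, the middle term of \eqref{eq:expand} has average $-b\sum_{j=1}^K\gamma_j(p_j-p_{j-1})/Z=-Kb/Z$. The last term has average at most $\sum_j\pi_jb^2/(4T_jZ)\le Kb/(2Z)$. Hence
\begin{equation}\label{eq:offb}
0\le\Doff(b)\le(Q-Kb/2)/Z .
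\end{equation}
By \eqref{eq:pi}, $\pi_j|p_j|\le\coth(h/2)$, so $Q\le2b\sum_j\pi_j^2p_j^2\le4Kb\coth^2(h/2)$. Then \eqref{eq:onb} and \eqref{eq:offb} give
\[
\Don(B)\ge\Doff(b)+\frac{Kb}{4Q}\cdot\frac QZ\ge\Big(1+\frac{\tanh^2(h/2)}{16}\Big)\Doff(b).
\]

In view of the lower bound on $h$, it remains only to show that $\Don(B)\ge2\Delta$. By \eqref{eq:offb} we have $Q\ge Kb/2$, so \eqref{eq:onb} gives $\Don(B)\ge Q/(2Z)$. At least half of the levels have $|\theta_j|\ge\kappa/4\ge1$. For each of them, the edge toward the center shows that $\pi_j|p_j|\ge\tanh(1)/(2\sinh(h/2))$. Also, by \eqref{eq:pi}, $Z\le2b\sum_j\pi_j^2\le2b(K+1)\coth^2(h/2)/\delta^2$. Since $Q\ge b\sum_j\pi_j^2p_j^2$,
\[
\frac QZ\ge\frac{\delta^2\tanh^2(1)}{16\cosh^2(h/2)}\ge\frac{\delta^2}{36}=4\Delta .
\]

\subsection{Proof of Theorem~\ref{thm:laws}}\label{app:laws}
Let $w_n=t_n-n$ and $W_n=\max_{0\le i,j\le n}|w_i-w_j|$. Constants in this proof may depend on the source.

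\subsubsection{Lower bounds}
By \eqref{eq:feas}, every schedule satisfies
\[
\sum_{l=i+1}^{i+B+n}(X_l-1)\ge w_{i+B+n}-w_{i+B}-B .
\]
Apply the Cauchy--Schwarz inequality and average over $i$. The ergodic theorem gives, for every $n$,
\begin{equation}\label{eq:window}
\Doff(B)\ge\frac{\Eb[(w_n-B)_+^2]}{(n+B)^2}.
\end{equation}
In case (a), the two moment assumptions and H\"older's inequality give $\Eb(w_n)_+=\frac12\Eb|w_n|=\Omega(n^H)$. Taking $n=\lceil CB^{1/H}\rceil$ with $C$ large makes $\Eb(w_n-B)_+\ge B$, so \eqref{eq:window} is $\Omega(B^{2-2/H})$.

In case (b), the choice $n=B^2$ and the central limit theorem give $\Omega(B^{-2})$. Next take $n=B$. With probability $\Omega(B^{1-\alpha})$, one of the first $B$ gaps exceeds $3B$, and then $w_B>2B$. This gives $\Omega(B^{1-\alpha})$.

\subsubsection{The cost of one layer}
\begin{Lemma}\label{lem:loss}
Run a layered threshold policy on a source. Consider a layer of width $b$ whose threshold is either $\tau=1+u$ with $u>0$, or $\tau=1-u$ with $0<u\le1/2$. The upper long-run average of $(X_n-\tau)_+$ in the first case, and of $(\tau-X_n)_+$ in the second, is almost surely at most
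\[
L(u,b):=\sum_{n\in\{2,4,8,\dots\},\ n>b}\frac2n\,\Eb\Big(W_{2n}-\frac{b+un}2\Big)_+ .
\]
\end{Lemma}
\begin{Proof}
We use the notation of the proof of Lemma~\ref{lem:layer}. If $\tau=1+u$, then by \eqref{eq:walls} a run with $i>0$ contributes at most
\[
t_{m+a}-t_{i+a+b}-(m-i)\tau=w_{m+a}-w_{i+a+b}-b-u(m-i).
\]
The contribution is positive, so $m-i>b$. Assign to the run the interval $I=(i+a,m+a]$. These intervals are disjoint.

If $\tau=1-u$, form the runs by deleting the long indices instead. For a run that contains a short index, let $m$ be the last one, and let $i$ be the index just before the run. If $i>0$, the run contributes
\[
(m-i)\tau-(S_m-S_i)\le w_{i+a}-w_{m+a+b}-b-u(m-i).
\]
Assign to it $I=(i+a,m+a+b]$. These intervals are disjoint too, because any long index $i'>m$ satisfies $t_{m+a+b}\le S_m<S_{i'}\le t_{i'+a}$.

In both cases $|I|>b$, and the contribution is positive and at most ${\rm osc}(I)-b/2-u|I|$. Here ${\rm osc}(I)$ is the oscillation of $w$ on the closure of $I$.

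Almost surely $w_n=o(n)$. So the contribution of the run with $i=0$, which is at most $t_{m+a}-m(1+u)$ or $m(1-u)-t_m$, is bounded uniformly in $N$. For the same reason, the intervals whose left endpoint is less than $2|I|$ all lie in a bounded range. We discard these runs.

For each remaining interval $I$, with left endpoint $l$, let $n$ be the power of two with $n/2<|I|\le n$. For each of the $n$ integers $r\in(l-n,l]$, we have $r>0$ and $I\subset[r,r+2n]$. For given $r$ and $n$, at most two intervals arise in this way, by disjointness. The total contribution is therefore at most
\[
\sum_{r=1}^{N+a}\ \sum_{n\in\{2,4,8,\dots\},\ n>b}\frac2n\Big({\rm osc}([r,r+2n])-\frac{b+un}2\Big)_+ .
\]
The inner sum is stationary and ergodic in $r$, with mean $L(u,b)$. The ergodic theorem completes the proof.
\end{Proof}

\subsubsection{Upper bounds}
In case (b), set $H=1/2$. Let $B$ be large, let $u_0$ be a power of two within a factor of two of $B^{-(1-H)/H}$, and let $u_i=2^iu_0$. In both cases $G_1$ has a finite moment of order greater than two. So there is an $i^*=O(\log B)$ with $u_{i^*}\ge1$ and $\Eb[G_1^2;\,G_1>u_{i^*}]\le u_0^2$.

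Use the thresholds $1+u_i$ for $0\le i\le i^*$, and $1-u_i$ for those $i$ with $u_i\le1/2$. Give the layers with index $i$ the width
\[
b_i=\Big\lfloor\frac B{10}\Big(\frac1{(1+i)^2}+\frac1{(1+|\log_2u_i|)^2}\Big)\Big\rfloor .
\]
The total width is at most $B$. For large $B$, each $b_i$ is at least half of its unrounded value.

Write $y=X_n-1\ge-1$. If $2u_i<|y|\le4u_i$ for some $0\le i\le i^*$, then $y^2\le8u_i(|y|-u_i)$, and the policy has a threshold at distance $u_i$ from $1$ on the same side as $X_n$. If $y>4u_{i^*}$, then $X_n\le G_n$ by \eqref{eq:XG}. Otherwise $y^2\le4u_0^2$. Lemma~\ref{lem:loss} therefore gives
\begin{equation}\label{eq:chain}
\Don(B)\le5u_0^2+16\sum_{i=0}^{i^*}u_iL(u_i,b_i).
\end{equation}

\emph{Case (a).} Let $n=2^s$. Each $w_i$ with $i\le n$ is a sum of increments over dyadic blocks, with at most one block of each length. Since $H>1/q$,
\[
\|W_n\|_q\le C\sum_{l=0}^s2^{(s-l)/q}\,2^{lH}=O(n^H).
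\]
Hence $\Eb(W_{2n}-x)_+\le Cn^{qH}x^{1-q}$ for $x>0$. Summing geometric series on either side of $n=b/u$,
\[
L(u,b)\le C\sum_{n\in\{2,4,8,\dots\}}n^{qH-1}(b+un)^{1-q}\le C'u^{1-qH}b^{-q(1-H)}.
\]
We have $b_i\ge B/(20(1+i)^2)$ and $u_0^{-qH}B^{-q(1-H)}=O(1)$. So the $i$-th term in \eqref{eq:chain} is $O\big(u_0^2\,2^{i(2-qH)}(1+i)^{2q}\big)$. Since $qH>2$, the sum is $O(u_0^2)=O(B^{-2(1-H)/H})$.

\emph{Case (b).} The Fuk--Nagaev inequality~\cite{FN} for sums of i.i.d.\ centered variables with finite variance gives, for $x>0$,
\[
\Pb[|w_n|\ge x]\le n\Pb[|G_1-1|\ge x/3]+2\big(3e\,n{\rm Var}(G_1)/x^2\big)^3 .
\]
Etemadi's inequality \cite[Theorem 22.5]{Bill} states that $\Pb[\max_{i\le n}|w_i|\ge3x]\le3\max_{i\le n}\Pb[|w_i|\ge x]$. Combining the two and integrating,
\[
\Eb(W_{2n}-x)_+\le C\big(nx^{1-\alpha}+n^3x^{-5}\big).
\]
The second term is the bound of case (a) with $H=1/2$ and $q=6$, so it contributes $O(B^{-2})$ to \eqref{eq:chain}. The first term contributes to $L(u,b)$ at most
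\[
C\sum_{n\in\{2,4,8,\dots\},\ n>b}(b+un)^{1-\alpha}\le C'b^{1-\alpha}\min\{u^{-1/2},u^{1-\alpha}\},
\]
where for $u<1$ we used $1+\log(1/u)=O(u^{-1/2})$. Since $b_i\ge B/(20(1+|\log_2u_i|)^2)$, its contribution to \eqref{eq:chain} is at most
\[
CB^{1-\alpha}\sum_{l\in\mathbb Z}\min\{2^{l/2},2^{l(2-\alpha)}\}(1+|l|)^{2(\alpha-1)} .
\]
The series converges because $\alpha>2$. Thus $\Don(B)=O(B^{-2}+B^{1-\alpha})$, which completes the proof.

\end{document}
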